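\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sPsi}{\Psi^{\alpha'}}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\re}{\operatorname{Re}}

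\title{A Worldsheet for the Universe Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tree amplitudes of colored scalars have two worldsheet formulas: they are limits of Koba--Nielsen integrals, and they are sums over solutions of scattering equations. We give formulas of both kinds for the tree-level cosmological wavefunction, summed over all graphs and for any number of particles.

The first is an integral over the moduli space of the disk, in which a Gaussian time coordinate is confined to a half-line. It tends to the wavefunction as $\alpha'\to0$. At finite $\alpha'$, its total energy residue is the full Koba--Nielsen amplitude, it factorizes on every partial energy pole into a Koba--Nielsen amplitude and smaller integrals of the same kind, and it obeys the cosmological cutting rule.

The second is a sum over the critical points of an explicit potential whose tropicalization cuts out the universe fan of Frost and Lotter. This formula holds for every Boolean building set.
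\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The positive part of the moduli space $\cM_{0,n}$ tropicalizes to the normal fan of the associahedron, and the Laplace transform of this fan is the tree amplitude of $\operatorname{Tr}\phi^3$ theory. Two formulas for the amplitude come from this fact. It is the $\alpha'\to0$ limit of the Koba--Nielsen integral of open string theory \cite{KN69,ABHY18}, and it is a sum over the solutions of the scattering equations \cite{CHY14}. Neither formula contains a sum over graphs. These ideas have since been extended to polytopes \cite{AHL21} and to hyperplane arrangements \cite{Lam24}.

Our subject is the tree-level cosmological wavefunction $\Psi_n$ of the same theory. A single graph contributes the canonical function of a cosmological polytope \cite{ABP17}. The combinatorics of the sum over graphs is that of the cosmohedron \cite{AFV25,AAFV26}, and Frost and Lotter \cite{FL26} showed that the sum itself is the Laplace transform of their \emph{universe fan}. Both \cite{AFV25} and \cite[Section 7]{FL26} raise the question of a stringy or worldsheet formulation, and \cite{AFGV26} asks for an integral representation of the full sum over graphs. The known constructions do not apply directly. They produce fans whose maximal cones are glued along facets, whereas those of the universe fan meet in codimension two. In this paper we construct both a worldsheet integral and scattering equations for $\Psi_n$.

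\subsection{Chords, Brownian motion, and a wall}
Fix a convex $n$-gon $P$, with an energy $E_i$ for each side and an energy $y_I$ for each chord. The energy $E_R$ of a subpolygon $R$ is the sum of the energies around its perimeter. The poles of $\Psi_n$ are at $E_R=0$, and $E_P$ is the total energy.

A point of the positive moduli space $\cM_P$ gives each chord a cross-ratio $u_I\in(0,1)$, and hence a length $\tau_I=-\alpha'\log u_I$. In the field theory limit only the chords of one triangulation keep a positive length, and they form a metric tree. At finite $\alpha'$ crossing chords have positive length too, and the tree thickens to a complex of boxes $\cT(\tau)$ with a marked corner for each side. We run an independent Brownian motion along each chord and add a constant $t$. The result is a random function $X$ on $\cT(\tau)$, which plays the role of Euclidean time. Its values $X_i$ at the marked corners have exactly the covariance of an open string coordinate (Section \ref{sec:physics}). The late-time boundary is a wall at $X=0$.

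\begin{dfn*}[Definition \ref{dfn:main}]
Let $\Omega_P$ be the Parke--Taylor measure. The \emph{stringy wavefunction} is
\[
\sPsi_P=(\alpha')^{n-3}\int_{\cM_P}\Omega_P\prod_I u_I^{\alpha'y_I^2}\int_{\RR}dt\;
\EE\Big[\one_{X\ge0}\prod_{i=1}^n e^{-E_iX_i}\Big].
\]
\end{dfn*}

This is an ordinary finite-dimensional integral. It depends only on the drop $m_I$ of each Brownian path to its minimum and on the subsequent rise $p_I$. These are the doubled coordinates of the universe fan, and the condition $X\ge0$ defines a convex polyhedral cone in them (Remark \ref{rmk:cone}).

\subsection{Properties of $\sPsi$}
Many integrals have $\Psi_n$ as a limit. What distinguishes this one is that the consistency conditions on a wavefunction hold \emph{before} the limit is taken, with string amplitudes in place of particle amplitudes. Write $A^{\alpha'}_R$ for the Koba--Nielsen amplitude of a polygon $R$. If a chord $J$ is a side of a subpolygon $Q$, put
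\[
\tPsi_{Q,J}=\frac{\sPsi_Q|_{E_J=-y_J}-\sPsi_Q|_{E_J=y_J}}{2y_J}.
\]
We prove the following in the independent variables of \cite{FL26}, of which the physical energies are a specialization.

\begin{thm*}[Proposition \ref{prop:conv} and Theorems \ref{thm:limit}, \ref{thm:total}, \ref{thm:partial}, \ref{thm:cut}]
For all $n\ge3$ and $\alpha'>0$, the integral $\sPsi_P$ is dihedrally symmetric, and it converges when all $y_I$ and all $E_R$ are positive. It continues meromorphically across the interior of every facet of this domain. Moreover:
\begin{enumerate}
\item $\sPsi_P\to\Psi_n$ as $\alpha'\to0$.
\item The total energy pole is simple, with residue $A^{\alpha'}_P$.
\item Every partial energy pole is simple. If $Q_J$ denotes the polygon on the far side of a chord $J$ bounding $R$, then
\[
\Res_{E_R=0}\sPsi_P=A^{\alpha'}_R\prod_{J}\tPsi_{Q_J,J}.
\]
\item If the chord $J$ cuts $P$ into $J'$ and $J''$, then near $y_J=0$
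\[
\sPsi_P(y_J)-\sPsi_P(-y_J)=-2y_J\,\tPsi_{J',J}\,\tPsi_{J'',J}.
\]
\end{enumerate}
\end{thm*}

In field theory, (2) is the flat space limit, (3) is the factorization studied in \cite{ABP17,BDJLP21,FL26}, and (4) is the cutting rule that expresses unitarity \cite{GJP21}. We do not derive $\sPsi_P$ from a background of string theory, and we do not study its singularities at massive levels. Section \ref{sec:physics} says more about both points.

\subsection{Scattering equations}
Our second formula is algebraic. Take two copies of $\cM_{0,n}$, with cross-ratios $u_I^+$ and $u_I^-$, and one further variable for the total energy. In Section \ref{sec:scattering} we write down a function $W$ of these $2n-5$ variables, with $O(n^2)$ terms, whose tropicalization is nonnegative exactly on the universe fan. Let $\Phi$ be the logarithm of a Koba--Nielsen factor with exponents linear in the energies, minus $W$.

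\begin{thm*}[Theorem \ref{thm:chy}]
For generic exponents, the wavefunction is
\[
\Psi_n=\sum_{d\Phi=0}\frac1{\det(-\operatorname{Hess}\Phi)},
\]
where the Hessian is taken in logarithmic coordinates. The same holds for the wavefunction $\Psi(L,\cG)$ of every building set $\cG$ in a Boolean lattice $L$.
\end{thm*}

The closest earlier results are the cosmological scattering equations of \cite{GLL21}, which are valued in differential operators, and the formula of Li and Rodina \cite{LR26}, which treats one graph at a time. Our equations are algebraic, and a single system computes the sum over all graphs.

%%%%%%%%%%%%%%%%%%%%%%
\section{Polygons and the Worldsheet}\label{sec:setup}

In this section we fix the energy variables, recall the facts about $\cM_{0,n}$ that we need, and define the integral.

\subsection{Energies}
Let $P$ be a convex $n$-gon, $n\ge3$. A \emph{chord} is a diagonal, and two distinct chords are \emph{compatible} if they do not cross. A \emph{subpolygon} $R$ is the convex hull of three or more vertices. We write $\partial R$ for the set of sides of $R$ that are chords of $P$. A chord $I$ cuts $P$ into two \emph{halves} $I'$ and $I''$, and a set of pairwise compatible chords cuts $P$ into \emph{pieces}.

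A \emph{source} is a finite combination $\mu=\sum_w\mu_w\delta_w$ of point masses, at points $w\in P$ that are not vertices and lie on no chord. For a side $i$, let $\delta_i$ be the unit mass at its midpoint. A choice of \emph{energies} consists of a source $\mu$ and a number $y_I$ for each chord. We set
\[
E_R=\mu(R)+\sum_{J\in\partial R}y_J .
\]
The physical case is $\mu=\sum_iE_i\delta_i$. Our integrals depend on $\mu$ only through its total mass and the masses of the halves, so we may keep the support of $\mu$ fixed.

\begin{dfn}
Let $\cD$ be the cone of real energies with all $y_I>0$ and all $E_R>0$. Let $\cD'$ be the larger cone in which $E_P>0$ is not required.
\end{dfn}

Each of these inequalities defines a facet of $\cD$. For $y_J=0$, take $\mu$ positive everywhere. For $E_R=0$, take $y_J=1$ on $\partial R$, put the mass $-|\partial R|$ in $R$, and make the masses of the other pieces and the other $y_I$ large.

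To compare with \cite{FL26}, choose a root side $\star$ and identify each chord with its half not containing $\star$. The variables of \cite{FL26} are then
\[
E^+_{\hat1}=E_P,\qquad E_I^\pm=y_I\pm\mu(I),
\]
and they are independent. For coordinates $p_{\hat1},p_I,m_I$ put
\begin{equation}\label{eq:F}
F_I=p_{\hat1}+\sum_{J\supsetneq I}(p_J-m_J)-m_I .
\end{equation}
The universe fan has one maximal cone $U_N$ for each triangulation $N$. It is given by $p_I=m_I=0$ for $I\notin N$, by $p_{\hat1}\ge0$, and by $p_I,m_I,F_I\ge0$ for $I\in N$. The wavefunction is
\begin{equation}\label{eq:Psi}
\Psi_n=\sum_N\int_{U_N}\exp\Big(-E^+_{\hat1}p_{\hat1}-\sum_{I\in N}(E_I^+p_I+E_I^-m_I)\Big)\,dp\,dm .
\end{equation}

\subsection{The moduli space}
Let $\cM_P$ be the space of cyclically ordered points $z_1,\dots,z_n\in\RR\mathbb P^1$, one for each side, modulo $PSL_2(\RR)$. Write $z_{ij}=z_j-z_i$. A chord that separates the sides $a,\dots,b$ from the others has the cross-ratio
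\[
u_I=\frac{z_{a,b}\,z_{a-1,b+1}}{z_{a-1,b}\,z_{a,b+1}}\in(0,1).
\]
In the gauge $(z_1,z_{n-1},z_n)=(0,1,\infty)$, the Parke--Taylor measure is $\Omega_P=dz_2\cdots dz_{n-2}/(z_{12}\cdots z_{n-2,n-1})$. It is dihedrally symmetric. We use two standard facts \cite[Sections 2 and 7]{Bro09}.

\begin{enumerate}
\item[(M1)] The closure $\overline{\cM}_P$ in $[0,1]^{\text{chords}}$ is a compact manifold with corners. It has a face $\{u_J=0:J\in C\}$ for each set $C$ of pairwise compatible chords. On this face $u_K=1$ if $K$ crosses a chord of $C$. The remaining $u_K$ identify the face with $\prod_Q\overline{\cM}_Q$, where $Q$ runs over the pieces.
\item[(M2)] The functions $u_J$ for $J\in C$, together with forgetful maps to the $\overline{\cM}_Q$, identify a collar of this face with $[0,\epsilon)^C\times\prod_Q\overline{\cM}_Q$. In the collar, each $u_K$ with $K\notin C$ equals its value on the face times $1+O(\sum_{J\in C}u_J)$, and
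\[
\Omega_P=\Big(1+O\Big(\sum_{J\in C}u_J\Big)\Big)\prod_{J\in C}\frac{du_J}{u_J}\prod_Q\Omega_Q .
\]
\end{enumerate}

Put $\tau_I=-\alpha'\log u_I$ and $\omega_P=(\alpha')^{n-3}\Omega_P$. The \emph{Koba--Nielsen amplitude} is
\[
A^{\alpha'}_P(s)=\int_{\cM_P}\omega_P\,e^{-\sum_I\tau_Is_I},\qquad s_I>0.
\]

\subsection{The time coordinate}
Let $\tau_I\ge0$ be arbitrary lengths. Label the two ends of $[0,\tau_I]$ by the two halves of $I$, and say that an end \emph{faces} anything that lies in its half. If $\tau_I=0$, the single point counts as both ends.

\begin{dfn}
Let $\cT(\tau)\subseteq\prod_I[0,\tau_I]$ be the set of points $x$ such that, for any two compatible chords $I$ and $J$, either $x_I$ is the end facing $J$ or $x_J$ is the end facing $I$.
\end{dfn}

This is a union of faces of the big box. It is the Buneman complex of the system of chords \cite{DHM97}, also known as its dual cube complex \cite{Sag95}. A point $w\in P$ on no chord determines a corner $x(w)\in\cT(\tau)$, all of whose coordinates face $w$. For a side $i$, we write $x(i)$ for the corner of its midpoint.

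\begin{lem}\label{lem:complex}\leavevmode
\begin{enumerate}
\item If $\tau'\le\tau$, the truncation $\pi(x)_I=\min(x_I,\tau_I')$ maps $\cT(\tau)$ onto $\cT(\tau')$ and preserves the corners $x(w)$.
\item Let $C$ be a set of pairwise compatible chords of positive length, and suppose that every chord crossing a chord of $C$ has length zero. Then $\cT(\tau)$ consists of the complexes $\cT_Q$ of the pieces and a segment $[0,\tau_J]$ for each $J\in C$. This segment joins the corners $x(J)$ of the two pieces adjacent to $J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Truncation sends ends to ends, so only surjectivity needs proof. We may assume that $\tau$ and $\tau'$ differ at one chord $J$. Let $x\in\cT(\tau')$. If $\tau'_J>0$, lift an end to the corresponding end and leave interior points alone. If $\tau_J'=0$, consider the chords $I$ compatible with $J$ for which $x_I$ is not the end facing $J$. They all lie in the same half of $J$, since two in opposite halves would violate the defining condition of $\cT(\tau')$. Put $x_J$ at the end facing that half.

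(2) By induction we may take $C=\{J\}$. Chords of length zero impose no conditions, and every other chord except $J$ lies in $J'$ or $J''$. If $x_J$ is interior, all other coordinates face $J$. This gives the segment. If $x_J$ faces $J'$, the coordinates in $J''$ face $J$, and those in $J'$ are subject only to the conditions among themselves. This gives $\cT_{J'}$, and the other end gives $\cT_{J''}$.
\end{proof}

Let $B_I$ be independent Brownian motions with $B_I(0)=0$ and $\operatorname{Var}B_I(\sigma)=2\sigma$. For $x\in\cT(\tau)$ and $t\in\RR$, put
\[
B(x)=\sum_IB_I(x_I),\qquad X=t+B,\qquad X_i=X(x(i)),\qquad \mu(X)=\sum_w\mu_wX(x(w)).
\]

\begin{dfn}[The stringy wavefunction]\label{dfn:main}
We define
\begin{equation}\label{eq:def}
\sPsi_P=\int_{\cM_P}\omega_P\,e^{-\sum_I\tau_Iy_I^2}\int_\RR dt\;\EE\big[\one_{X\ge0}\,e^{-\mu(X)}\big],
\end{equation}
where $X\ge0$ is required on all of $\cT(\tau)$.
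\end{dfn}

Exchanging the two ends of $[0,\tau_I]$ replaces $B_I$ by its time reversal and shifts $t$. So \eqref{eq:def} does not depend on how the ends are labelled, and it is dihedrally symmetric. If the ends $0$ all face $\star$, then
\begin{equation}\label{eq:muX}
\mu(X)=E_P\,t+\sum_I\mu(I)B_I(\tau_I).
\end{equation}
For $\re E_P>0$ we can integrate over $t\ge-\min B$, which gives
\begin{equation}\label{eq:zeta}
\sPsi_P=\frac1{E_P}\int_{\cM_P}\omega_P\,e^{-\sum_I\tau_Iy_I^2}\,\zeta(\tau;\mu),\qquad
\zeta(\tau;\mu):=\EE\,e^{-\mu(B-\min B)}.
\end{equation}
The function $\zeta$ is entire in $\mu$, and it is positive for real $\mu$.

\begin{rmk}\label{rmk:cone}
Let the ends $0$ face $\star$, and put $p_{\hat1}=t$, $m_I=-\min_{[0,\tau_I]}B_I$ and $p_I=B_I(\tau_I)+m_I$. By the reflection principle, $(p_I,m_I)\in\RR_+^2$ has the density
\begin{equation}\label{eq:density}
\frac{p+m}{2\sqrt\pi\,\tau^{3/2}}\,e^{-(p+m)^2/4\tau},\qquad\tau=\tau_I .
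\end{equation}
The minimum of $X$ on each box of $\cT(\tau)$ is a linear function of $(p,m)$. So the inner integral in \eqref{eq:def} is an integral of elementary functions over one fixed convex polyhedral cone. The functions $F_I$ of \eqref{eq:F} are among these minima. Hence this cone lies in the causal cone of \cite{FL26}.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence and the Field Theory Limit}\label{sec:limit}

In this section we compare $\cT(\tau)$ with a tree. This gives both the convergence of $\sPsi_P$ and its limit as $\alpha'\to0$.

\subsection{Short chords and trees}
The first lemma is uniform in the lengths of the long chords, which is what makes it useful at the boundary of the moduli space.

\begin{lem}\label{lem:short}
Suppose that $|\tau_I-\tau_I'|\le\epsilon\le L$ for all $I$, and that $\|\mu\|:=\sum_w|\mu_w|\le L$. There is a constant $c$, depending only on $n$ and $L$, such that
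\[
|\zeta(\tau;\mu)-\zeta(\tau';\mu)|\le c\sqrt\epsilon\;\zeta(\tau';\re\mu).
\]
\end{lem}

\begin{proof}
Suppose first that $\tau'\le\tau$, and let $B'$ be the field on $\cT(\tau')$ built from the same Brownian motions. The random variable
\[
\Delta=\sum_I\ \max_{\tau_I'\le\sigma\le\tau_I}|B_I(\sigma)-B_I(\tau_I')|
\]
is independent of $B'$. It is stochastically bounded by $\sqrt\epsilon$ times a fixed variable with all exponential moments. We have $|B-B'\circ\pi|\le\Delta$, and $\pi$ is onto by Lemma \ref{lem:complex}, so $|\min B-\min B'|\le\Delta$. The two exponents in \eqref{eq:zeta} therefore differ by at most $2\|\mu\|\Delta$. By independence,
\[
|\zeta(\tau;\mu)-\zeta(\tau';\mu)|\le\zeta(\tau';\re\mu)\;\EE\big[e^{2\|\mu\|\Delta}-1\big]\le c\sqrt\epsilon\,\zeta(\tau';\re\mu).
\]
The same argument gives $\zeta(\tau;\re\mu)\ge\zeta(\tau';\re\mu)\,\EE\,e^{-2\|\mu\|\Delta}$, so these two numbers agree up to a bounded factor. The general case follows by comparing both $\tau$ and $\tau'$ with $\min(\tau,\tau')$.
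\end{proof}

For a set $C$ of pairwise compatible chords, let $\tau_C$ be obtained from $\tau$ by setting the lengths outside $C$ to zero. Put
\[
\psi_C=\int_{\RR_+^C}e^{-\sum_{J\in C}\tau_Jy_J^2}\,\zeta(\tau_C;\mu)\prod_{J\in C}d\tau_J .
\]

\begin{lem}\label{lem:tree}
The integral $\psi_C$ is finite and locally bounded on $\cD'$. On $\cD$, and for a triangulation $N$, the quotient $\psi_N/E_P$ is the term of $N$ in \eqref{eq:Psi}.
\end{lem}

\begin{proof}
We have $\psi_\emptyset=1$, so let $C\ne\emptyset$. By Lemma \ref{lem:complex}, $\cT(\tau_C)$ is the tree dual to $C$. For $y>0$, the integral of \eqref{eq:density} against $e^{-\tau y^2}d\tau$ is $e^{-y(p+m)}$. Hence
\[
\psi_C=\int_{\RR_+^{2C}}e^{-S}\,dp\,dm,\qquad S=\sum_Q\mu(Q)\,t_Q+\sum_{J\in C}y_J(p_J+m_J),
\]
where $t_Q$ is the value of $B-\min B$ at the vertex $Q$. Let $r_J$ be the minimum of $B-\min B$ on the edge $J$, with endpoints $Q$ and $Q'$. Then $0\le r_J\le t_Q,t_{Q'}$, and $p_J+m_J=t_Q+t_{Q'}-2r_J$, and $\min_Jr_J=0$. (These are the vertex and edge times of \cite{AFGV26,FG26}.)

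For $\ell>0$, the vertices with $t_Q>\ell$ and the edges with $r_J>\ell$ form a forest. Its components correspond to subpolygons $R\neq P$, and
\[
S=\int_0^\infty\sum_{\text{components }R\text{ at level }\ell}E_R\;d\ell\ \ge\ \Big(\min_{R\ne P}E_R\Big)\max_Qt_Q .
\]
Since $\max_Qt_Q$ bounds every $p_J$ and $m_J$, the first claim follows.

For the second claim, restore the integral over $t=p_{\hat1}$. The minimum of $X$ on the edge $I$ is $F_I$, so the condition $X\ge0$ defines $U_N$. By \eqref{eq:muX}, the exponent $\mu(X)+\sum_Iy_I(p_I+m_I)$ is the one in \eqref{eq:Psi}.
\end{proof}

\subsection{The limit}
By (M1) and (M2), we can cover $\overline{\cM}_P$ by finitely many charts of the following kind. A chart is centered in the relative interior of the face of some $C$. Its coordinates are the $u_J$ for $J\in C$ and some bounded coordinates $v$. In the chart, $u_K$ is bounded away from zero for $K\notin C$, and
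\begin{equation}\label{eq:chart}
\omega_P=(\alpha')^{n-3-|C|}\,\phi(u,v)\,dv\prod_{J\in C}d\tau_J
\end{equation}
with $\phi$ bounded and continuous. We take exactly one chart centered at each vertex of $\overline{\cM}_P$. No other chart contains that vertex.

\begin{prop}\label{prop:conv}
The integral in \eqref{eq:zeta} converges absolutely on a complex neighborhood of $\cD'$. So $E_P\sPsi_P$ is holomorphic there.
\end{prop}

\begin{proof}
The integrand is entire in the energies. Its absolute value is at most its value at the real parts of $\mu$ and of the $y_I^2$. By the theorems of Fubini and Morera, it suffices to bound the integral locally uniformly on $\cD'$. In a chart, the lengths $\tau_K$ with $K\notin C$ are bounded. So $\zeta(\tau;\mu)\le c\,\zeta(\tau_C;\mu)$ by Lemma \ref{lem:short}, and the chart contributes at most a constant times $\psi_C$. Now apply Lemma \ref{lem:tree}.
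\end{proof}

\begin{thm}[The field theory limit]\label{thm:limit}
On $\cD$ we have $\lim_{\alpha'\to0}\sPsi_P=\Psi_n$.
\end{thm}

\begin{proof}
Take a partition of unity subordinate to the charts, and absorb it in $\phi$. In a chart, $\tau_K=O(\alpha')$ for $K\notin C$. By Lemma \ref{lem:short},
\[
e^{-\sum_I\tau_Iy_I^2}\zeta(\tau;\mu)=\big(1+O(\sqrt{\alpha'})\big)\,e^{-\sum_{J\in C}\tau_Jy_J^2}\zeta(\tau_C;\mu)
\]
uniformly. If $|C|<n-3$, then by \eqref{eq:chart} and Lemma \ref{lem:tree} the chart contributes $O(\alpha')$. If $C$ is a triangulation $N$, there are no coordinates $v$. For fixed $\tau_J>0$, the factor $\phi(e^{-\tau/\alpha'})$ tends to $\phi(0)$, which is $1$ by (M2). By dominated convergence, the contribution of this chart tends to $\psi_N/E_P$. Summing over $N$ gives \eqref{eq:Psi}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Residues and Factorization}\label{sec:fact}

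We now fix $\alpha'>0$ and continue $\sPsi_P$ across each facet of $\cD$.

\subsection{The total energy residue}
When the total energy vanishes, the wall drops out of the integrand.

\begin{thm}\label{thm:total}
At every point of $\cD'$ with $E_P=0$,
\[
\Res_{E_P=0}\sPsi_P=A_P^{\alpha'}(s),\qquad s_I=E_{I'}E_{I''}=y_I^2-\mu(I)^2 .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:conv}, the residue is the integral in \eqref{eq:zeta} evaluated at $E_P=0$. There the constant $\min B$ does not contribute to $\mu(B-\min B)$. By \eqref{eq:muX},
\[
\zeta(\tau;\mu)=\prod_I\EE\,e^{-\mu(I)B_I(\tau_I)}=\prod_Ie^{\tau_I\mu(I)^2}.\qedhere
\]
\end{proof}

\subsection{Gluing}
We regard a subpolygon $Q$ as a polygon in its own right, with the source $\mu|_Q$ and the energies $y_K$ of its own chords. For a function $f$ of the field on $\cT_Q$, let $\langle f\rangle_Q$ be the integral \eqref{eq:def} for $Q$ with $f$ inserted in the expectation. If the chord $J$ is a side of $Q$, then $\langle e^{-aX_J}\rangle_Q=\sPsi_Q(\mu|_Q+a\delta_J)$. We put
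\begin{equation}\label{eq:tilde}
\tPsi_{Q,J}:=\Big\langle\frac{\sinh(y_JX_J)}{y_J}\Big\rangle_Q
=\frac{\sPsi_Q(\mu|_Q-y_J\delta_J)-\sPsi_Q(\mu|_Q+y_J\delta_J)}{2y_J}.
\end{equation}

Let $C\ne\emptyset$ be a set of pairwise compatible chords. Define $\Psi^C$ by the formula \eqref{eq:def}, but integrate over $(0,1)^C\times\prod_Q\cM_Q$ with the measure $\prod_{J\in C}d\tau_J\prod_Q\omega_Q$, and give length zero to all chords that cross a chord of $C$. The proof of Proposition \ref{prop:conv} applies unchanged, so $\Psi^C$ converges on $\cD$.

By Lemma \ref{lem:complex}, the field in $\Psi^C$ consists of a field $X^Q$ on each $\cT_Q$ and Brownian paths that join them. Replace $t$ and the increments $B_J(\tau_J)$ by one constant $t$ for each piece. This change of variables has Jacobian one. A path of duration $\tau$ from $t\ge0$ to $t'\ge0$ that stays nonnegative has the weight $(e^{-(t-t')^2/4\tau}-e^{-(t+t')^2/4\tau})/\sqrt{4\pi\tau}$. Its integral against $e^{-\tau y^2}d\tau$ is the bulk-to-bulk propagator
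\[
G_y(t,t')=\frac{e^{-y|t-t'|}-e^{-y(t+t')}}{2y}=\int_0^{\min(t,t')}e^{-y(t+t'-2r)}\,dr .
\]
All integrands are positive on $\cD$, so there we obtain
\begin{equation}\label{eq:glue}
\Psi^C=\Big\langle\prod_{J\in C}G_{y_J}\big(X^Q_J,X^{Q'}_J\big)\Big\rangle .
\end{equation}
Here $Q$ and $Q'$ are the pieces adjacent to $J$, and the bracket is the product of the brackets of all the pieces.

\begin{lem}\label{lem:collar}
Let $e$ be a point in the closure of $\cD$. Suppose that, for each $J\in C$, replacing $y_J^2$ by $y_J^2+1/(2\alpha')$ moves $e$ into $\cD$. Then $\sPsi_P-\Psi^C$ extends to a neighborhood of $e$ as a holomorphic function of $\mu$ and the $y_I^2$.
\end{lem}

\begin{proof}
Note that $E_P>0$ at $e$, and write both integrals in the form \eqref{eq:zeta}. Use (M2) to identify the collars $\{u_J<\epsilon\text{ for all }J\in C\}$ in the two domains of integration. In the collar, the two systems of lengths differ by $O(\sum_{J\in C}u_J)$, and the ratio of the measures is $1+O(\sum_{J\in C}u_J)$. By Lemma \ref{lem:short}, the difference of the integrands is at most $c\sum_{J\in C}u_J^{1/2}$ times the integrand of $\Psi^C$, evaluated at the real parts of $\mu$ and the $y_I^2$. Outside the collar we have $1\le\epsilon^{-1/2}\sum_{J\in C}u_J^{1/2}$. So each integrand is separately bounded there by such a multiple of its own value at the real parts.

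Multiplying an integrand by $u_J^{1/2}=e^{-\tau_J/2\alpha'}$ replaces $y_J^2$ by $y_J^2+1/(2\alpha')$. By hypothesis, all these bounds are therefore integrable, locally uniformly near $e$.
\end{proof}

\subsection{Partial energies and cuts}
For a subpolygon $R$ and $J\in\partial R$, let $Q_J$ be the half of $J$ that does not contain $R$.

\begin{thm}[Factorization]\label{thm:partial}
Let $R\ne P$. Let $e$ be a real point with $E_R=0$, at which all $y_I$ and all other subpolygon energies are positive. Then $\sPsi_P$ extends meromorphically to a neighborhood of $e$. Its only singularity there is a simple pole along $E_R=0$, and
\[
\Res_{E_R=0}\sPsi_P=A^{\alpha'}_R(s)\prod_{J\in\partial R}\tPsi_{Q_J,J}.
\]
Here $s_K=E_{R'}E_{R''}$ if the chord $K$ cuts $R$ into $R'$ and $R''$.
\end{thm}

\begin{proof}
Take $C=\partial R$. Increasing any $y_J$ with $J\in C$ makes $E_R$ positive and decreases no other energy. By Lemma \ref{lem:collar}, we may therefore replace $\sPsi_P$ by $\Psi^C$.

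We first check that the factors on the right converge. Give $Q_J$ the source $\mu|_{Q_J}\pm y_J\delta_J$. A subpolygon $S\subseteq Q_J$ then has energy $E_S$, unless the sign is negative and $J$ is a side of $S$. In that case its energy is $E_S-2y_J=E_{S\cup R}-E_R$. All these numbers are positive at $e$, so both sources lie in the domain $\cD$ of $Q_J$. Since that domain is open, there is an $\eta>0$ such that $\langle e^{(y_J+\eta)X_J}\rangle_{Q_J}$ is bounded near $e$.

Next give $R$ the source $\mu_R=\mu|_R+\sum_{J\in C}y_J\delta_J$. Its subpolygons have the same energies as in $P$. So at $e$ this source lies in the domain $\cD'$ of $R$, and the total energy is $E_R=0$.

Now use the identity
\[
G_y(t,t')=e^{-yt}\Big(\frac{\sinh yt'}{y}-\one_{t'>t}\;e^{yt}\,\frac{\sinh y(t'-t)}{y}\Big).
\]
Integrating over the pieces $Q_J$ in \eqref{eq:glue} gives
\begin{equation}\label{eq:expand}
\Psi^C=\Big\langle\prod_{J\in C}e^{-y_JX_J}\big(\tPsi_{Q_J,J}-\rho_J(X_J)\big)\Big\rangle_R ,
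\end{equation}
where $\rho_J(t)$ is the bracket in $Q_J$ of the second term of the identity, with $t'=X_J^{Q_J}$. For complex $y$ with $\re y>0$, that term is bounded by $|y|^{-1}e^{t'\re y}e^{\eta(t'-t)}$. Hence $\rho_J(t)$ is holomorphic in the energies near $e$, and $|\rho_J(t)|\le c\,e^{-\eta t}$.

Expand the product in \eqref{eq:expand}. A term that contains $\rho_J$ is dominated by a constant times the integral $\sPsi_R$, at the real parts and with $\eta\delta_J$ added to $\mu_R$. This raises the total energy of $R$ by $\eta$, so the term is holomorphic near $e$. The one remaining term is $\sPsi_R(\mu_R)\prod_J\tPsi_{Q_J,J}$. We conclude by applying Proposition \ref{prop:conv} and Theorem \ref{thm:total} to $R$.
\end{proof}

\begin{thm}[The cutting rule]\label{thm:cut}
Let $e$ be a real point with $y_J=0$, at which all other $y_I$ and all $E_R$ are positive. Then $\sPsi_P$ extends holomorphically to a neighborhood of $e$, on which
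\[
\sPsi_P(y_J)-\sPsi_P(-y_J)=-2y_J\,\tPsi_{J',J}\,\tPsi_{J'',J}.
\]
\end{thm}

\begin{proof}
Take $C=\{J\}$. By Lemma \ref{lem:collar}, $\sPsi_P-\Psi^C$ is holomorphic near $e$ and even in $y_J$. At $e$, the sources $\mu|_{J'}$ and $\mu|_{J''}$ lie in the domains $\cD$ of the two halves. The propagator is entire in $y$, and $|G_y(t,t')|\le\eta^{-1}e^{(|y|+\eta)(t+t')}$ for every $\eta>0$. So \eqref{eq:glue} is holomorphic near $e$. The formula follows from
\[
G_y(t,t')-G_{-y}(t,t')=-2y\cdot\frac{\sinh yt}{y}\cdot\frac{\sinh yt'}{y}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Scattering Equations}\label{sec:scattering}

This section is independent of Sections \ref{sec:limit} and \ref{sec:fact}. We realize the universe fan as a tropical inequality on an algebraic variety, and we deduce a sum over critical points.

\subsection{The potential}
Let $L$ be the Boolean lattice on $\hat1=\{1,\dots,k\}$, with $k\ge2$. A \emph{building set} $\cG$ is a family of nonempty subsets that contains $\hat1$ and the singletons, and contains the union of any two members that intersect. A subfamily is \emph{nested} if no union of two or more pairwise incomparable members lies in $\cG$.

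The universe fan of $\cG$ \cite[Section 3]{FL26} has coordinates $p_f$ for $f\in\cG$ and $m_f$ for $f\in\cG\setminus\{\hat1\}$. Its support is defined by three conditions: the coordinates are nonnegative, the set of $f$ with $(p_f,m_f)\neq0$ is nested, and $F_g\ge0$ for all $g\ne\hat1$. Here $F_g$ is given by \eqref{eq:F}, with the sum over $g\subsetneq f\subsetneq\hat1$. Its Laplace transform $\Psi(L,\cG)$ is defined as in \eqref{eq:Psi}, with a sum over maximal nested sets. For $k=n-2$ and $\cG$ the set of intervals, this is $\Psi_n$.

Consider the torus of pairs $(a,b)\in(\CC^*)^k\times(\CC^*)^k/\CC^*$. It has dimension $r=2k-1$ and coordinates $x=(a_1,\dots,a_k,b_1/b_k,\dots,b_{k-1}/b_k)$. For $g\in\cG$ put
\[
a_g=\sum_{e\in g}a_e,\qquad b_g=\sum_{e\in g}b_e,\qquad (ab)_g=\sum_{e\in g}a_eb_e,\qquad \kappa_g=\frac{a_gb_g}{(ab)_g}.
\]
Let $\cX$ be the open set on which all of these sums are nonzero. As in \cite{HLRZ20}, define functions $u_f^\pm$ on $\cX$ by M\"obius inversion of
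\[
\prod_{f\supseteq g}u_f^+=a_g,\qquad \prod_{f\supseteq g}u_f^-=\frac{b_g}{b_{\hat1}}\qquad(g\in\cG).
\]
In particular $u^-_{\hat1}=1$. For intervals, the $a_e$ and the $b_e$ are the gaps between consecutive points in two configurations with $z_n=\infty$. The $u_f^\pm$ with $f\ne\hat1$ are then their cross-ratios.

\begin{dfn}
The \emph{universe potential} is $\Phi=\log\mathrm{KN}-W$, where
\begin{align*}
W&=\sum_{g\ne\hat1}\frac1{u_g^-}\prod_{f\supsetneq g}\frac{u_f^+}{u_f^-}\;+\;\sum_{|g|\ge2}\kappa_g,\\
\log\mathrm{KN}&=\sum_fE_f^+\log u_f^++\sum_{f\ne\hat1}E_f^-\log u_f^-+\sum_{|g|\ge2}\gamma_g\log\kappa_g .
\end{align*}
The $\gamma_g$ are auxiliary parameters. The \emph{scattering equations} are $d\Phi=0$ on $\cX$.
\end{dfn}

For a Laurent polynomial $h$, let $\trop h$ be the minimum of the linear functions given by its exponents. For a quotient, take the difference. These are functions of $(\xi,\eta)\in\RR^k\times\RR^k/\RR$. The tropicalization of a sum of subtraction-free expressions is the minimum of their tropicalizations.

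\begin{lem}\label{lem:trop}
The map $p_f=\trop u_f^+$, $m_f=\trop u_f^-$ is a bijection from $\{\trop W\ge0\}$ to the support of the universe fan. Over each maximal cone it is the restriction of a unimodular linear isomorphism. On this set, $\trop\kappa_g=0$ for all $g$.
\end{lem}

\begin{proof}
The nested set fan of $\cG$ is complete and unimodular \cite{Pos09,FS05}. That is, every $\xi\in\RR^k$ can be written uniquely as $\sum_fp_f\one_f$ with nested support and with $p_f\ge0$ for $f\ne\hat1$. Moreover, the vectors $\one_f$ of a maximal nested set are a basis of $\mathbb Z^k$.

We claim that for a nested set $N$ and $g\in\cG$, there is an $e\in g$ such that every member of $N$ containing $e$ contains $g$. If not, $g$ is covered by members of $N$ that meet $g$ without containing it. There are at least two maximal such members. Their union is obtained from $g$ by adding sets that meet it, so it lies in $\cG$. This contradicts nestedness.

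Write $\xi_g=\min_{e\in g}\xi_e$. By the claim, $\xi_g=\sum_{f\supseteq g}p_f$, and the minimum is attained at the element $e$ of the claim. Hence $\trop u_f^+=p_f$. Likewise, normalizing $\min\eta=0$, we have $\eta=\sum_{f\ne\hat1}m_f\one_f$ with $m_f=\trop u_f^-$. The terms of the first sum in $W$ therefore tropicalize to the functions $F_g$.

The terms of the second sum tropicalize to $\xi_g+\eta_g-(\xi+\eta)_g\le0$. Suppose that the union of the supports of $p$ and $m$ is nested. Then the claim gives a common minimizer of $\xi$ and $\eta$ on each $g$, so these terms all vanish. Conversely, suppose that they all vanish, and expand $\xi+\eta=\sum_fq_f\one_f$ with nested support. Then $\sum_{f\supseteq g}q_f=\sum_{f\supseteq g}(p_f+m_f)$ for all $g$. So $q=p+m$, and the union of the supports is nested.

Finally, the inequality $F_g\ge0$ for a maximal $g\ne\hat1$ forces $p_{\hat1}\ge0$. This proves the bijection. Unimodularity follows from that of the nested set fan.
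\end{proof}

\subsection{The sum over solutions}
Write $\theta_i=x_i\,\partial/\partial x_i$.

\begin{thm}\label{thm:chy}
For generic $E^\pm$ and $\gamma$, the scattering equations have finitely many solutions, all nondegenerate, and
\[
\Psi(L,\cG)=\sum_{d\Phi=0}\frac1{\det(-\theta_i\theta_j\Phi)} .
\]
In particular, the sum does not depend on $\gamma$.
\end{thm}

\begin{proof}
The function $W$ is regular on $\cX$. After an invertible linear change of parameters, $\log\mathrm{KN}$ is the general linear combination of the logarithms of the $x_i$ and of $a_g$, $b_g/b_k$ and $(ab)_g/b_k$ for $|g|\ge2$. So Proposition \ref{prop:residue} applies. It identifies the sum with the Laplace transform of $\{\trop W\ge0\}$ with respect to the piecewise linear function $\trop\mathrm{KN}$. By Lemma \ref{lem:trop}, this set is the universe fan with its lattice measure, and on it $\trop\mathrm{KN}=\sum_fE_f^+p_f+\sum_{f\ne\hat1}E_f^-m_f$.
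\end{proof}

\begin{ex}
Take $k=2$, and put $\lambda=a_1+a_2$, $u=a_1/\lambda$ and $v=b_1/(b_1+b_2)$. Then
\[
W=\frac{\lambda}{v(1-v)}+\frac1{uv+(1-u)(1-v)} .
\]
The second term has poles at two corners of the square $0\le u,v\le1$. The other two corners are the two Feynman graphs. The equation for $\lambda$ gives $\lambda=E^+_{\hat1}v(1-v)$. This produces the total energy pole and shifts each $E_i^-$ by $E^+_{\hat1}$. The sum over solutions is
\[
\frac1{E^+_{\hat1}}\Big(\frac1{E_1^+(E^+_{\hat1}+E_1^-)}+\frac1{E_2^+(E^+_{\hat1}+E_2^-)}\Big)=\Psi_4 .
\]
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%
\section{The Physical Case}\label{sec:physics}

We return to $\sPsi_P$ and take $\mu=\sum_iE_i\delta_i$ with $E_i>0$. Here $E_i$ and $y_I$ are the norms of the spatial momenta of the sides and the chords. The variables $s_I=y_I^2-(\sum_{i\in I}E_i)^2$ of Theorem \ref{thm:total} are the Mandelstam invariants.

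\subsection{The open string coordinate}
The product of the $u_I$ over the chords that separate two sides $i$ and $j$ telescopes to $\epsilon_i\epsilon_j/z_{ij}^2$, where $\epsilon_i=|z_{i-1,i}z_{i,i+1}/z_{i-1,i+1}|$. Therefore
\[
\operatorname{Var}(X_i-X_j)=2\alpha'\log\frac{z_{ij}^2}{\epsilon_i\epsilon_j}.
\]
This is the open string propagator $-2\alpha'\log|z_{ij}|$, with each puncture regularized by its two neighbors. The complex $\cT(\tau)$ extends this field from the punctures to a space on which the wall can be imposed.

The integral is also soft at high energies. Since $\mu\ge0$ we have $\zeta\le1$, and so
\[
0<\sPsi_P\le A_P^{\alpha'}(y^2)/E_P .
\]
For $n\ge4$, the $u_I$ are not all equal to $1$ at any point of $\overline{\cM}_P$. So $\sum_I\tau_Iy_I^2$ has a positive lower bound. Scaling all energies by $\lambda\to\infty$ thus gives $\sPsi_P=O(e^{-c\lambda^2})$ for some $c>0$, whereas $\Psi_n$ decays like a power.

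\begin{ex}[Four points]
For $n=4$ there are two chords $I$ and $J$. They cross, so $\cT(\tau)$ is a rectangle and $\zeta$ is a product of two factors. Let $a$ and $b$ be the masses of the halves of $I$. The factor of $I$ is $\EE\,e^{-ap_I-bm_I}$, whose integral against $e^{-\tau y^2}d\tau$ is $1/((y+a)(y+b))$. By uniqueness of Laplace transforms, this factor is $\int_0^\infty\rho_I(q)e^{-\tau q^2}dq$, where
\[
\rho_I(q)=\frac2\pi\,\frac{(a+b)\,q^2}{(q^2+a^2)(q^2+b^2)}
\]
is a probability density. With $\mathrm B$ the Euler beta function, we obtain
\[
\sPsi_P=\frac{\alpha'}{E_P}\int_0^\infty\!\!\int_0^\infty\rho_I(q)\,\rho_J(q')\;\mathrm B\big(\alpha'(y_I^2+q^2),\,\alpha'(y_J^2+q'^2)\big)\,dq\,dq' .
\]
So the four-point function is an average of Veneziano amplitudes. This resembles the dispersive formulas and dressing rules for individual Feynman graphs \cite{Mel21,CLMMS25}, here applied to both channels at once.
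\end{ex}

\subsection{Scope}
Wavefunction coefficients have been computed from an actual worldsheet conformal field theory in a two-dimensional string cosmology \cite{Rod23}. Our integral is of a different kind. It is defined geometrically, like the stringy canonical forms of \cite{AHL21}, and we do not claim that it is the only completion with the properties above.

We have continued $\sPsi_P$ only across the facets of $\cD$, which carry the massless singularities. The square root in Lemma \ref{lem:short} cannot be removed, because a Brownian path of duration $\tau$ dips by an amount of order $\sqrt\tau$. We therefore expect more distant partial energy singularities at half-integer as well as integer mass levels, although the amplitudes $A^{\alpha'}_R$ in the residues have only the usual integer levels. Finding a wall without the half-integer levels, and extending both formulas to loops, are open problems.

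%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{A Residue Formula}

We prove the formula used in Theorem \ref{thm:chy}. Without the term $W$, it is the known relation between scattering equations and boundary residues \cite{Miz18,AHL21,Mat21}. Without the $h_j$, it is familiar from toric mirror symmetry \cite{Giv98}. We need both at once.

Let $h_1,\dots,h_l$ be nonzero Laurent polynomials on $(\CC^*)^r$, and let $\cX$ be the complement of their zeros. Let $W\ne0$ be a regular function on $\cX$, so that $W$ is a Laurent polynomial $h_0$ divided by a monomial in the $h_j$. Put
\[
\Phi=\sum_i\nu_i\log x_i+\sum_{j\ge1}\lambda_j\log h_j-W,\qquad S(\xi)=\sum_i\nu_i\xi_i+\sum_{j\ge1}\lambda_j\trop h_j(\xi).
\]
Choose a smooth projective fan $\Sigma$ such that, on each cone, $\trop h_0,\dots,\trop h_l$ are linear and $\trop W$ does not change sign.

\begin{prop}\label{prop:residue}
For generic $(\nu,\lambda)$, the critical points of $\Phi$ on $\cX$ are finite in number and nondegenerate, and
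\[
\sum_{d\Phi=0}\frac1{\det(-\theta_i\theta_j\Phi)}=\sum_{\sigma}\ \prod_{\rho}\frac1{S(\rho)} .
\]
Here $\sigma$ runs over the maximal cones of $\Sigma$ on which $\trop W\ge0$, and $\rho$ runs over the primitive generators of $\sigma$. The right-hand side is the Laplace transform $\int_{\trop W\ge0}e^{-S(\xi)}d\xi$.
\end{prop}

\begin{proof}
For fixed $\lambda$, the critical set $Z$ is the fiber over $\nu$ of a morphism $\cX\to\CC^r$. So for generic $\nu$ it is finite and reduced.

\emph{Step 1: a compactification.} Let $Y_0$ be the toric variety of $\Sigma$. Near each torus-fixed point, every $h_j$ is a monomial times a unit, and either $W$ or $1/W$ is regular. Apply principalization \cite[Chapter 3]{Kol07} to the base ideal of $W$ and to the ideal of the closure of $\{h_1\cdots h_l=0\}$, keeping track of the toric boundary. We obtain a smooth projective $Y$ and a map $\pi:Y\to Y_0$ that is an isomorphism over $\cX$ and near the fixed points. The boundary $D=Y\setminus\cX$ has simple normal crossings, and $W$ extends to a morphism $Y\to\mathbb P^1$. Let $\Pi$ be its divisor of poles, which is supported on $D$.

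Let $s_\rho$ be the residue of the logarithmic form $d(\Phi+W)$ along a component $D_\rho$ of $D$. It is a linear form in $(\nu,\lambda)$. This form is nonzero: otherwise all $x_i$ and $h_j$ would be units at the generic point of $D_\rho$, and $\pi$ would map that point into $\cX$. So $s_\rho\ne0$ for generic parameters.

Now $d\Phi$ is a section of $V=\Omega_Y^1(\log D)(\Pi)$, and it has no zeros on $D$. On $D\setminus\Pi$ this holds because $s_\rho\neq0$. On $\Pi$ it holds because $W$ is locally a unit divided by a nonconstant monomial.

\emph{Step 2: a cocycle.} Put $\mathcal L=K_Y(D)^{\otimes2}(r\Pi)$. Let $\cK$ be the Koszul complex with terms $\cK^{-j}=\Lambda^jV^\vee\otimes\mathcal L$ and differential given by contraction with $d\Phi$. Its leftmost term is $\cK^{-r}=K_Y(D)$. Both $\cK$ and $\cK(-D)$ are resolutions of $\mathcal L|_Z$. The form $\Omega=\bigwedge_id\log x_i$ has logarithmic poles on $Y$. So $\Theta=\Omega^{\otimes2}$ is a section of $K_Y(D)^{\otimes2}\subseteq\mathcal L$.

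Order the components of $D$, and write $D_J=\bigcap_{\rho\in J}D_\rho$. Resolve $\mathcal O(-D)$ by the complex
\[
\mathcal O_Y\to\bigoplus_{|J|=1}\mathcal O_{D_J}\to\bigoplus_{|J|=2}\mathcal O_{D_J}\to\cdots,
\]
and tensor this with $\cK$. On $D_\rho=\{y=0\}$, the Euler field $\varepsilon_\rho=y\,\partial_y$ is a well-defined section of $T_Y(-\log D)|_{D_\rho}$. Away from $\Pi$ it satisfies $d\Phi(\varepsilon_\rho)=s_\rho$. Define sections of $\cK^{-|J|}|_{D_J}$ by
\[
\Theta_J=\Big(\bigwedge_{\rho\in J}\frac{\varepsilon_\rho}{s_\rho}\Big)\otimes\Theta|_{D_J}
\]
if $J$ contains no component of $\Pi$, and by $\Theta_J=0$ otherwise. Since
\[
\cK^{-j}=\Lambda^jT_Y(-\log D)\otimes K_Y(D)^{\otimes2}\big((r-j)\Pi\big),
\]
these sections are regular, and they vanish on $\Pi$ when $|J|<r$.

The contraction of $\Theta_J$ with $d\Phi$ is the alternating sum of the restrictions of the $\Theta_{J\setminus\rho}$. This is immediate if $J$ contains no component of $\Pi$, and otherwise both sides vanish. So, up to signs that depend only on $|J|$, the $\Theta_J$ form a cocycle of degree zero. It represents $\Theta|_Z\in\mathbb H^0(\cK(-D))$.

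\emph{Step 3: two evaluations.} Projection onto the leftmost term gives a map
\[
\mathbb H^0(\cK(-D))\to H^r(Y,K_Y)=\CC.
\]
We compute the image of our class in two ways, each up to a sign that depends only on $r$. By the description of this map in terms of Grothendieck residues \cite[Chapter 5]{GH78}, the image is $\sum_Z\det(\theta_i\theta_j\Phi)^{-1}$. In terms of the cocycle, only the $\Theta_J$ with $|J|=r$ survive the projection. They lie in the fibers of $K_Y(D)$ at the zero-dimensional strata $q$ of $D$, and the image is the sum of their iterated residues,
\[
\sum_{q\notin\Pi}\frac{(\Res_q\Omega)^2}{\prod_{\rho:\,q\in D_\rho}s_\rho}.
\]
In local coordinates at $q$, write $x_i$ as a unit times $\prod_jy_j^{M_{ij}}$. Then $\Res_q\Omega=\pm\det M$. If $\pi(q)$ is not a fixed point, some nontrivial character is a unit at $\pi(q)$, and so $\det M=0$. If $q$ is the fixed point of a cone $\sigma$, then $\det M=\pm1$, the residues $s_\rho$ are the numbers $S(\rho)$, and $q\notin\Pi$ exactly when $\trop W\ge0$ on $\sigma$.

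This proves the formula up to a sign that depends only on $r$. For $\Phi=\sum_i(\nu_i\log x_i-x_i)$, both sides of the stated formula equal $1/(\nu_1\cdots\nu_r)$, which fixes the sign.
\end{proof}

\end{document}
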